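\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A Short Proof of the Erd\H{o}s--Hajnal Property\\ for Long Holes and Anti-holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bonamy, Bousquet and Thomass\'e showed that an $n$-vertex graph with no hole or anti-hole of length at least $k$ has a clique or a stable set of size $n^{c_k}$, where $c_k>0$. They also showed that it has two disjoint sets of linear size with all edges or no edge between them. We prove both statements from first principles, by two extremal choices and a pigeonhole argument. In particular, R\"odl's theorem is not used.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, $\overline G$ is the complement of $G$, and classes of graphs are closed under induced subgraphs. A class has the \emph{Erd\H{o}s--Hajnal property} if, for some $c>0$, each of its $n$-vertex members has a clique or a stable set of size at least $n^c$. Erd\H{o}s and Hajnal~\cite{EH} conjectured that only the class of all graphs lacks this property (see~\cite{Chud} for a survey). Bousquet, Lagoutte and Thomass\'e~\cite{BLT} established it when a path and its complement are both forbidden, and it was recently shown that forbidding the path is enough~\cite{HZZ,Ngu}.

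A \emph{hole} is an induced cycle on at least four vertices, and an \emph{anti-hole} is a hole of the complement. A graph without long holes and anti-holes may contain long induced paths, so the results above do not cover the following theorem of Bonamy, Bousquet and Thomass\'e.

\begin{theorem}[\cite{BBT}]\label{thm:eh}
For each $k$, the graphs in which all holes and anti-holes have length less than $k$ form a class with the Erd\H{o}s--Hajnal property.
\end{theorem}

The original proof first passes to a sparse induced subgraph by R\"odl's theorem~\cite{FS,Rodl}. It then builds a dominating tree by depth-first search, splits this tree according to a weight function, and slides a window along a dominating path. The extension to subdivisions of any graph~\cite{CSSS} also goes through sparse graphs. The shortest route we can assemble from the literature combines R\"odl's theorem with the separator theorem of Chudnovsky, Pilipczuk, Pilipczuk and Thomass\'e~\cite{CPPT} (see also~\cite{GLPPR}). That theorem says that, without long holes, the closed neighborhood of a few vertices is a balanced separator.

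Our proof imports neither theorem, and never extracts a sparse induced subgraph. In a counterexample, every induced subgraph is almost dominated by $k$ of its vertices, as one sees by considering a single longest path (Section~\ref{sec:dom}). To contradict this, it is enough to have $k+1$ large sets with few edges between any two of them. These sets may be dense inside, may overlap, and may have very different sizes, which makes them easy to find (Section~\ref{sec:blocks}). The ingredients have known ancestors, which we name as we go. The gain is that weak forms of them suffice, and these take a few lines each.

From now on we fix $k\geq 4$, which is no restriction since holes have length at least $4$.

\section{Dominating set}\label{sec:dom}

For a set $D$ of vertices, $N[D]$ consists of $D$ and of the vertices with a neighbor in $D$. We say that $D$ \emph{dominates} these vertices, and we write $N[v]$ for $N[\{v\}]$. For a real $t>0$, an \emph{empty $t$-pair} consists of two disjoint sets of at least $t$ vertices each, with no edge between them. A \emph{complete $t$-pair} is an empty $t$-pair of the complement.

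The next lemma is a variant of the separator theorem of~\cite{CPPT}. Growing a path towards a large component is the argument of Gy\'arf\'as~\cite{Gya}, used in this setting in~\cite{BLT}. Remembering only the last vertices of the path is the idea behind Sivaraman's strategy for the game of cops and robbers~\cite{Siv}.

\begin{lemma}\label{lem:dom}
If $G$ has no hole of length at least $k$ and no empty $t$-pair, then some set of at most $k$ vertices dominates all but fewer than $3t$ vertices of $G$.
\end{lemma}

\begin{proof}
Suppose that $G-N[D]$ has at least $3t$ vertices whenever $|D|\leq k$. Then $G-N[D]$ has a component with at least $t$ vertices. Indeed, otherwise a minimal union of components with at least $t$ vertices has fewer than $2t$, and forms an empty $t$-pair with the rest. This component is unique, since two of them would form an empty $t$-pair. Call its vertex set $L(D)$. By uniqueness, $L(D)$ can only shrink when $D$ grows.

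Take a longest induced path $v_1\dots v_s$ such that $N[v_s]$ meets $L(D)$, where $D$ is the set of the $k-1$ vertices preceding $v_s$ (all of them if there are fewer). Such paths exist: any vertex of $L(\emptyset)$ is one. The set $L'=L(D\cup\{v_s\})$ avoids $N[v_s]$, so it is a proper subset of the connected set $L(D)$. Hence some $u\in L(D)\setminus L'$ has a neighbor in $L'$. We have $u\notin N[D]$, and thus $u\in N[v_s]$, as otherwise $u$ would belong to the component $L'$. Moreover $u\neq v_s$, because $v_s$ has no neighbor in $L'$. So $u$ is adjacent to $v_s$ and, as $u\notin D$, it is not on the path.

If $u$ had a neighbor among $v_1,\dots,v_{s-1}$, the last one $v_i$ would satisfy $i\leq s-k$, and $v_i\dots v_su$ would be a hole of length more than $k$. Therefore $v_1\dots v_su$ is an induced path. The $k-1$ vertices preceding $u$ (or all of them) form a subset $D'$ of $D\cup\{v_s\}$, and $u$ has a neighbor in $L'\subseteq L(D')$. This contradicts the maximality of $s$.
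\end{proof}

\section{Sparse blocks}\label{sec:blocks}

Set $\varepsilon=1/(8k^2)$ and $\delta=(\varepsilon/2)^k=(4k)^{-2k}$. The second lemma is a form of the greedy embedding argument of Erd\H{o}s and Hajnal~\cite{EH}. The sets $A$ and $B$ are not required to be disjoint.

\begin{lemma}\label{lem:pair}
If $G$ has no hole of length $k$, then every nonempty $X\subseteq V(G)$ has subsets $A$ and $B$ of size at least $\delta|X|$ such that, in one of the graphs $G$ and $\overline G$, every vertex of $B$ has fewer than $\varepsilon|A|$ neighbors in $A$.
\end{lemma}

\begin{proof}
Distinct vertices $v_1,\dots,v_i$ of $X$ sort the other vertices of $X$ into $2^i$ \emph{cells}, according to their neighborhood in $\{v_1,\dots,v_i\}$. Choose them, with $i\leq k$ as large as possible, so that their adjacencies are those of the first $i$ vertices of a cycle of length $k$, and every cell has size at least $\varepsilon^i|X|$. This is possible for $i=0$, and by hypothesis $i<k$.

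Let $T$ be the cell whose vertices have the adjacencies required of $v_{i+1}$. By maximality, for each $v\in T$ there is a cell $A$ in which $v$ has fewer than $\varepsilon|A|$ neighbors, either in $G$ or in $\overline G$. There are $2^{i+1}\leq 2^k$ choices for the cell and the graph. So one choice serves a set $B$ of at least $|T|/2^k\geq\delta|X|$ vertices, and its cell $A$ has size at least $\varepsilon^i|X|\geq\delta|X|$.
\end{proof}

Following~\cite{FP}, a class has the \emph{strong Erd\H{o}s--Hajnal property} if, for some $0<c<1$, each of its members on $n\geq2$ vertices has a complete or an empty $cn$-pair. We can now prove the main result of~\cite{BBT}. Iterating a statement like Lemma~\ref{lem:pair} is a standard device, which also underlies the proof of R\"odl's theorem in~\cite{FS}. Here a single nested sequence is enough.

\begin{theorem}\label{thm:strong}
Every graph $G$ on $n\geq 2$ vertices with no hole and no anti-hole of length at least $k$ has a complete or an empty $cn$-pair, where $c=\delta^{2k+2}$.
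\end{theorem}

\begin{proof}
Let $t=cn$, and suppose that $G$ has no complete or empty $t$-pair. Then $t>1$, since any two vertices form a complete or an empty $1$-pair.

Put $B_0=V(G)$ and, for $i=1,\dots,2k+1$, apply Lemma~\ref{lem:pair} to $B_{i-1}$ to get $A_i$ and $B_i$. Every $A_i$ has size at least $\delta^{2k+1}n=t/\delta\geq 4(k+3)t$. The lemma selects the same graph, $G$ or $\overline G$, for some set $I$ of $k+1$ indices. As the theorem is invariant under complementation, we may assume that this graph is $G$. We call the sets $A_i$ with $i\in I$ the \emph{blocks}. For $i<j$ in $I$ we have $A_j\subseteq B_i$, so at most $\varepsilon|A_i||A_j|$ pairs of $A_i\times A_j$ are adjacent. Note that this bound is symmetric in $i$ and $j$.

Say that a vertex is \emph{heavy} for $j\in I$ if it has at least $|A_j|/(4k)$ neighbors in $A_j$. For distinct $i,j\in I$, at most $4k\varepsilon|A_i|=|A_i|/(2k)$ vertices of $A_i$ are heavy for $j$. Summing over the $k$ indices $j\neq i$, we see that the set $X$ of vertices which are heavy for at most one index contains at least half of every block.

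Let $D\subseteq X$ be given by Lemma~\ref{lem:dom} applied to $G[X]$. Since $|D|\leq k<|I|$, there is an index $i\in I$ for which no vertex of $D$ is heavy. Then $D$ dominates at most $k+|A_i|/4$ vertices of $A_i$. So the number of vertices of $X$ that it does not dominate is at least
\[
\frac{|A_i|}{2}-\frac{|A_i|}{4}-k\;\geq\;(k+3)t-k\;>\;3t,
\]
a contradiction.
\end{proof}

It remains to pass from the strong property to the weak one. This step is well known, and we include its proof for completeness. As usual, $\alpha$ and $\omega$ denote the largest sizes of a stable set and of a clique.

\begin{theorem}[\cite{APPRS,FP}]\label{thm:weak}
The strong Erd\H{o}s--Hajnal property implies the Erd\H{o}s--Hajnal property.
\end{theorem}

\begin{proof}
Let $c$ be the constant of the strong property, and define $\tau>0$ by $c^\tau=1/2$. We show by induction on $n$ that $\alpha(G)\omega(G)\geq n^\tau$ for every $n$-vertex graph $G$ of the class. This is clear for $n=1$. For $n\geq2$, let $A,B$ be a complete or an empty $cn$-pair. If it is empty, then $\alpha(G)\geq\alpha(G[A])+\alpha(G[B])$, while $\omega(G)$ is at least $\omega(G[A])$ and $\omega(G[B])$. If it is complete, the same holds with $\alpha$ and $\omega$ exchanged. In both cases
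\[
\alpha(G)\omega(G)\geq\alpha(G[A])\omega(G[A])+\alpha(G[B])\omega(G[B])\geq 2(cn)^\tau=n^\tau .
\]
Hence $G$ has a clique or a stable set of size at least $n^{\tau/2}$.
\end{proof}

Theorem~\ref{thm:eh} follows from Theorems~\ref{thm:strong} and~\ref{thm:weak}, with the exponent $1/(8k(k+1)\log_2(4k))$. We have not optimized it: the longer route through~\cite{FS} gives an exponent of order $1/(k\log^2k)$.

\end{document}
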